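\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Cinf}{\overline{\mathbb{C}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Szeg\H o's theorem for Jordan arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\mu$ be an arbitrary finite measure on a $C^{1+}$-Jordan arc and let $z_0\in\bbC\cup\{\infty\}$ lie off the arc. Buchecker determined the asymptotics of the Christoffel function $\lambda_n(\mu,z_0)$ and, in the Szeg\H o class, those of the minimizing polynomials. We give a short proof of both results. It combines an exact formula for the Faber polynomials on the arc with a lift of $\mu$ to the unit circle, and it treats all measures and all points $z_0$ at once. The arc is not opened up, and no smoothness of conformal maps or Szeg\H o functions up to the boundary is needed. The proof also covers Dini-smooth arcs.
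\end{abstract}

\section{Introduction}
Let $\mu$ be a finite positive measure with compact support in $\bbC$. Its \emph{Christoffel function} at $z_0\in\bbC$ is
\[
\lambda_n(\mu,z_0)=\min\left\{\int|P|^2d\mu : P\text{ a polynomial},\ \deg P\le n,\ P(z_0)=1\right\}.
\]
For $z_0=\infty$ the minimum is taken over monic polynomials of degree $n$ instead. If the support is infinite, there is exactly one \emph{minimizing polynomial} $P_{n,\mu,z_0}$, and $P_{n,\mu,\infty}$ is the monic orthogonal polynomial.

On the unit circle $\T$, Szeg\H o's theorem expresses the asymptotics of $\lambda_n$ through a logarithmic integral of the density of $\mu$; see \cite[Chapter 2]{OPUC}. It was carried over to smooth closed curves in \cite{Ger52,widom,BEZ25}. On $C^{2+}$-arcs, Widom \cite{widom} treated absolutely continuous measures of Szeg\H o class at $z_0=\infty$. Singular parts were admitted on an interval \cite{NS91} and on a circular arc \cite{BM01}. The general result, for any measure on a $C^{1+}$-arc and any $z_0$ off the arc, is due to Buchecker \cite{Buc25}. The purpose of this note is to give a simpler proof of it.

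We fix the notation. A \emph{$C^{1+}$-Jordan arc} is a set $\Gamma=\gamma([0,1])$, where $\gamma$ is injective and $\gamma'$ is nowhere zero and H\"older continuous with some exponent $\alpha>0$. Put $\Omega=\Cinf\setminus\Gamma$ and $\Delta=\{w\in\Cinf:|w|>1\}$, and fix $z_0\in\Omega$. Let $\Phi:\Omega\to\Delta$ be the conformal map with $\Phi(\infty)=\infty$, rotated so that $\Phi(z_0)>0$ if $z_0\neq\infty$ and $\Phi'(\infty)>0$ if $z_0=\infty$. Write $\Psi=\Phi^{-1}$ and $w_0=\Phi(z_0)\in(1,\infty]$. The \emph{Widom factors} are
\[
W_{2,n}(\mu,z_0)=C^{-n}\lambda_n(\mu,z_0)^{1/2},\qquad
C=\begin{cases}1/\Phi(z_0),& z_0\ne\infty,\\ 1/\Phi'(\infty),& z_0=\infty.\end{cases}
\]
Let $\omega_z$ be the harmonic measure of $\Omega$ at $z$. We abbreviate $\omega=\omega_{z_0}$ and denote its density with respect to arc length by $\rho$.

\begin{theorem}[Buchecker]\label{thm1}
Let $\Gamma$ be a $C^{1+}$-Jordan arc and $z_0\in\Omega$. For every finite positive measure $\mu=f\,d\omega+\mu_s$ on $\Gamma$, with $\mu_s$ singular with respect to $\omega$,
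\begin{equation}\label{eq:main}
\lim_{n\to\infty}W_{2,n}(\mu,z_0)^2=\bigl(1-\Phi(z_0)^{-2}\bigr)\frac{2\pi}{|\Phi'(z_0)|}\exp\left(\int_\Gamma\log(f\rho)\,d\omega\right),
\end{equation}
where $\exp(-\infty)=0$.
\end{theorem}

Suppose now that $\mu$ satisfies the \emph{Szeg\H o condition} $\int\log f\,d\omega>-\infty$. Let $H^p$ denote the Hardy spaces of $\Delta$, obtained from those of the unit disc by $w\mapsto1/w$. Let $R_f$ be the function on $\Omega$ such that $R_f\circ\Psi$ is outer with boundary modulus $f\circ\Psi$ and $R_f(z_0)>0$. The space $H^2(\Omega,\mu)$ consists of the holomorphic $F$ on $\Omega$ with $(F\sqrt{R_f})\circ\Psi\in H^2$. Writing $F_\pm$ for the boundary values from the two sides of $\Gamma$, set
\begin{equation}\label{eq:nu}
\nu(\mu,z_0)=\inf\left\{\int_\Gamma\bigl(|F_+|^2+|F_-|^2\bigr)f\,d\omega: F\in H^2(\Omega,\mu),\ F(z_0)=1\right\}.
\end{equation}

\begin{theorem}[Buchecker]\label{thm2}
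In the setting of Theorem \ref{thm1}, let $\mu$ satisfy the Szeg\H o condition. Then \eqref{eq:nu} has a unique minimizer $F_\mu$, and as $n\to\infty$,
\begin{gather*}
C^{-2n}\lambda_n(\mu,z_0)\to\nu(\mu,z_0),\\
\int_\Gamma\bigl|C^{-n}P_{n,\mu,z_0}-\Phi_+^nF_{\mu,+}-\Phi_-^nF_{\mu,-}\bigr|^2f\,d\omega\to0,\\
C^{-n}P_{n,\mu,z_0}/\Phi^n\to F_\mu\quad\text{locally uniformly in }\Omega.
\end{gather*}
\end{theorem}

\begin{corollary}[Buchecker]\label{cor}
The limit in \eqref{eq:main} equals $\nu(\omega,z_0)\exp\bigl(\int\log f\,d\omega\bigr)$. Among probability measures on $\Gamma$ it is maximal exactly for $\mu=\omega$.
\end{corollary}

The difficulty lies in the upper bound for $\lambda_n$. In \cite{Buc25} the arc is opened up into a closed curve, where Kellogg's theorem and Suetin's estimates for weighted Faber polynomials \cite{suetin} apply. The later paper \cite{BERW26} on Chebyshev polynomials also reaches the Faber polynomials of an arc by opening it up. Suetin's estimates need a H\"older continuous weight. So one first assumes that $f$ is H\"older continuous and positive, proves regularity of $F_\mu$, suppresses $\mu_s$ by a sequence of peak polynomials, and then removes the assumptions on $f$ in two further steps.

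Two observations replace all of this. First, adding the Cauchy integral of $\Phi^n$ to the complex conjugate of that of $\Phi^{-n}$ cancels the non-integrable part of the kernel. The Riemann--Lebesgue lemma then shows that the $n$-th Faber polynomial is $\Phi_+^n+\Phi_-^n+o(1)$ boundedly on $\Gamma$, and no rate is needed. Second, the trial polynomials do not have to be built from $F_\mu$. Any fixed polynomial in $1/\Phi$ will do, and its cost is at most its squared norm for a measure on $\T$ in which the singular part is counted twice. On the circle this factor $2$ is harmless.

Several ingredients have a history. Formula \eqref{eq:faber} is the arc version of Pommerenke's representation of Faber polynomials \cite{Pom65}, which was combined with the Riemann--Lebesgue lemma on closed curves by Pritsker \cite{Pri02} and by Mi\~na-D\'iaz, Rubin and Wennman \cite{MRW25}. Transplanting trial polynomials from the circle to a closed curve is the method of Geronimus \cite{Ger52}, used for general measures in \cite{BEZ25}. Lemma \ref{lem:iso} is a version of \cite[Lemma 12.1]{widom}, and the phase $\theta$ in its proof also appears in \cite{BERW26}. The lower bound and the passage to Theorem \ref{thm2} follow the Hilbert space argument of \cite{widom,Buc25}. We prove all of these below. Apart from basic real and complex analysis and Hardy space theory, we quote only the two classical facts at the start of Section 2.

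Section 2 introduces the lift and contains four lemmas. The results above are proved in Section 3.

\section{Estimates}
Let $m$ be normalized arc length on $\T$ and let $m_v$ be the Poisson measure of $v\in\Delta$, so that $m_\infty=m$. Orient $\Gamma$ from $A=\gamma(0)$ to $B=\gamma(1)$. We use the following facts, valid for every rectifiable Jordan arc.
\begin{itemize}
\item (Carath\'eodory; see \cite[Chapter 2]{Pom92}.) The map $\Psi$ extends continuously to $\T$. The preimages of $A$ and $B$ divide $\T$ into two arcs, each mapped homeomorphically onto $\Gamma$. The two inverse maps are the boundary values $\Phi_\pm$. The image of $m_{\Phi(z)}$ under $\Psi$ is $\omega_z$.
\item (F.~and M.~Riesz; see \cite[Theorems 3.10 and 3.11]{Dur70}.) We have $\Psi'\in H^1$, and $\Psi$ is absolutely continuous on $\T$. Its derivative there is given by the boundary values of $\Psi'$, which are nonzero a.e.
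\end{itemize}
We label the sides so that $\Phi_+$ moves counterclockwise along the orientation of $\Gamma$.

The \emph{lift} of a measure $\eta$ on $\Gamma$ is the measure $\widehat\eta$ on $\T$ given by
\[
\int_\T g\,d\widehat\eta=\int_\Gamma\bigl(g(\Phi_+)+g(\Phi_-)\bigr)\,d\eta.
\]
By the second fact, arc length lifts to $2\pi|\Psi'|\,dm$, and a Borel set $E\subset\Gamma$ has length zero if and only if $m(\Psi^{-1}(E))=0$. Hence arc length and all $\omega_z$ have the same null sets, and $\widehat\mu_s$ is singular with respect to $m$. The measures $\omega$ and $f\,d\omega$ lift to $V\,dm_{w_0}$ and $\sigma=h\,dm_{w_0}$, where
\begin{equation}\label{eq:h}
V=2\pi\,(\rho\circ\Psi)\,|\Psi'|\,\frac{dm}{dm_{w_0}},\qquad h=(f\circ\Psi)\,V.
\end{equation}
We have $V\ge1$ a.e., because $\widehat\omega(E)\ge\omega(\Psi(E))\ge m_{w_0}(E)$ for Borel sets $E\subset\T$. Thus $\log V$ is integrable, and
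\begin{equation}\label{eq:S}
S:=\exp\left(\int_\T\log h\,dm_{w_0}\right)=\exp\left(\int_\T\log V\,dm_{w_0}\right)\exp\left(\int_\Gamma\log f\,d\omega\right)
\end{equation}
is positive exactly when the Szeg\H o condition holds. We will show that $W_{2,n}(\mu,z_0)^2\to S$.

The \emph{Faber polynomial} $F_n$ is the polynomial part of the Laurent series of $\Phi^n$ at infinity.

\begin{lemma}\label{lem:faber}
For $n\ge1$ and $z\in\Gamma$,
\begin{equation}\label{eq:faber}
F_n(z)=\Phi_+(z)^n+\Phi_-(z)^n+\frac1\pi\int_\Gamma\bigl(\Phi_+(\zeta)^n-\Phi_-(\zeta)^n\bigr)\Im\frac{d\zeta}{\zeta-z},
\end{equation}
and the total variation of $\Im\frac{d\zeta}{\zeta-z}$ is bounded uniformly in $z\in\Gamma$. As $n\to\infty$, we have $F_n-\Phi_+^n-\Phi_-^n\to0$ pointwise and boundedly on $\Gamma$, and $F_n/\Phi^n\to1$ pointwise in $\Omega$.
\end{lemma}

\begin{proof}
Since $\gamma$ is injective and $\gamma'\ne0$, the quotient $|\gamma(t)-\gamma(s)|/|t-s|$ is bounded below. Therefore
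\begin{equation}\label{eq:kernel}
\left|\Im\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}\right|
\le\left|\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}-\frac1{t-s}\right|
=\frac{\bigl|\int_s^t(\gamma'(t)-\gamma'(r))\,dr\bigr|}{|t-s|\,|\gamma(t)-\gamma(s)|}
\le \mathrm{const}\cdot|t-s|^{\alpha-1},
\end{equation}
which gives the bound on the total variation.

Fix $z\in\Gamma$ and let $I_k=\frac1{2\pi i}\oint\Phi(\zeta)^k\frac{d\zeta}{\zeta-z}$, taken over a large circle. Then $I_n=F_n(z)$ and $I_{-n}=0$. Shrink the contour onto the boundary of $\Gamma\cup\{|\zeta-z|\le\eps\}$. For small $\eps$ this boundary consists of both sides of $\Gamma_\eps=\{\zeta\in\Gamma:|\zeta-z|>\eps\}$ and of two circular arcs, one on each side of $\Gamma$, whose angles tend to $\pi$. (If $z$ is an endpoint, there is one arc of angle $2\pi$, and $\Phi_+(z)=\Phi_-(z)$.) So, as $\eps\to0$,
\[
I_k=\frac{\Phi_+(z)^k+\Phi_-(z)^k}2+\frac1{2\pi i}\int_{\Gamma_\eps}\bigl(\Phi_+^k-\Phi_-^k\bigr)\frac{d\zeta}{\zeta-z}+o(1).
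\]
As $|\Phi_\pm|=1$, the conjugate of $\Phi_\pm^{-n}$ is $\Phi_\pm^n$. Forming $I_n+\overline{I_{-n}}$ and letting $\eps\to0$ gives \eqref{eq:faber}.

The integral in \eqref{eq:faber} is bounded uniformly in $n$ and $z$. For fixed $z$, the substitution $\zeta=\Psi(w)$ turns it into $\int_\T w^nu\,dm$ with $u\in L^1(m)$ independent of $n$, because $\Psi$ is absolutely continuous. It tends to zero by the Riemann--Lebesgue lemma. Finally, $F_n-\Phi^n$ is holomorphic in $\Omega$, including $\infty$, and its boundary values are bounded uniformly in $n$. By the maximum principle, $F_n/\Phi^n-1=O(|\Phi|^{-n})$.
\end{proof}

For a function $g$ on $\T$ we define a function on $\Gamma$ by
\[
U_ng=\Phi_+^n\,g(\Phi_+)+\Phi_-^n\,g(\Phi_-).
\]
For every positive measure $\eta$ on $\Gamma$, the inequality $|a+b|^2\le2|a|^2+2|b|^2$ gives
\begin{equation}\label{eq:two}
\int_\Gamma|U_ng|^2d\eta\le2\int_\T|g|^2d\widehat\eta.
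\end{equation}
For $\eta=f\,d\omega$ the factor $2$ disappears in the limit. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(f\,d\omega)$, and add a subscript for those of $L^2(\sigma)$.

\begin{lemma}\label{lem:iso}
If $g_1,g_2\in L^2(\sigma)$, then $\langle U_ng_1,U_ng_2\rangle\to\langle g_1,g_2\rangle_\sigma$.
\end{lemma}

\begin{proof}
Multiplying out gives $\langle g_1,g_2\rangle_\sigma$ and two mixed terms of the form $\int_\Gamma(\Phi_+/\Phi_-)^{\pm n}u\,d\omega_\infty$, with $u\in L^1(\omega_\infty)$ independent of $n$. Let $\theta(z)$ be $2\pi$ times the $\omega_\infty$-measure of the subarc from $A$ to $z$. The preimage of this subarc under $\Psi$ is the arc of $\T$ from $\Phi_-(z)$ counterclockwise to $\Phi_+(z)$, and $\theta(z)$ is its length. Hence $\Phi_+/\Phi_-=e^{i\theta}$, and $\theta:\Gamma\to[0,2\pi]$ is a homeomorphism which carries $\omega_\infty$ to $d\theta/2\pi$. The mixed terms are thus Fourier coefficients of integrable functions, and they tend to zero.
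\end{proof}

The next lemma is one half of Szeg\H o's theorem on the circle \cite[Chapter 2]{OPUC}. We include a proof, based on the familiar variational description of entropy.

\begin{lemma}\label{lem:circle}
Let $\tau=h\,dm_{w_0}+\tau_s$, where $\tau_s$ is any finite positive singular measure on $\T$. Let $\Lambda$ be the infimum of $\int|q|^2d\tau$ over all polynomials $q$ in $1/w$ with $q(w_0)=1$. Then $\Lambda\le S$.
\end{lemma}

\begin{proof}
We claim that every bounded real Borel function $u$ on $\T$ satisfies
\begin{equation}\label{eq:var}
\Lambda\le\exp\left(-\int u\,dm_{w_0}\right)\int e^u\,d\tau.
\end{equation}
If $u$ is a trigonometric polynomial, then $u=\Re p$ on $\T$ for a polynomial $p$ in $1/w$, and $\Re p(w_0)=\int u\,dm_{w_0}$. Taking for $q$ the partial sums of the exponential series of $e^{(p-p(w_0))/2}$ gives \eqref{eq:var}. By the theorems of Lusin and Weierstrass, a general $u$ is the $(m+\tau)$-a.e.\ limit of a uniformly bounded sequence of real trigonometric polynomials, so the claim follows.

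Redefine $h=\infty$ on an $m$-null set that carries $\tau_s$, and choose $u=-\log\min(h+\eps,k)$ with $0<\eps<k$. As $k\to\infty$, dominated convergence gives $\int e^ud\tau\to\int\frac h{h+\eps}\,dm_{w_0}\le1$. Hence $\Lambda\le\exp\bigl(\int\log(h+\eps)\,dm_{w_0}\bigr)$. Let $\eps\downarrow0$ and use monotone convergence.
\end{proof}

The last lemma serves only to write $S$ in terms of $\rho$. Its content is Smirnov's condition for $\Psi$, which we obtain from difference quotients, as in the usual proof of Lindel\"of's theorem \cite[Chapter 3]{Pom92}.

\begin{lemma}\label{lem:S}
The right-hand side of \eqref{eq:main} equals $S$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:faber} says that $F_n(z)=\int_\T\xi^n\,d\kappa_z(\xi)$ for $n\ge1$ and $z\in\Gamma$, with real measures $\kappa_z$ of total variation at most some constant $M$. Substituting $\zeta=\Psi(w)$ in $I_n$ shows that $\Psi'(w)/(\Psi(w)-z)=\sum_{n\ge0}F_n(z)w^{-n-1}$ in $\Delta$. With $c=\Psi'(\infty)$, integration gives
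\[
\log\frac{\Psi(w)-z}{cw}=-\sum_{n\ge1}\frac{F_n(z)}{nw^n}=\int_\T\log\Bigl(1-\frac\xi w\Bigr)\,d\kappa_z(\xi).
\]
Put $z=\Psi(v)$ with $v\in\T$, subtract $\log(1-v/w)$, and take imaginary parts:
\[
\left|\arg\frac{\Psi(w)-\Psi(v)}{c(w-v)}\right|\le\frac\pi2(M+1).
\]
The quotient is continuous and zero-free for $(w,v)\in\Delta\times\overline\Delta$ and holomorphic in $\Delta\times\Delta$, and $\arg$ is the continuous branch that vanishes for $w=\infty$. By the maximum principle in $v$, the bound holds for $v=w$ as well. So $\arg(\Psi'/c)$ is bounded and $\log(\Psi'/c)\in H^2$. Consequently
\[
\int_\T\log|\Psi'|\,dm_{w_0}=\log|\Psi'(w_0)|=-\log|\Phi'(z_0)|.
\]
Moreover $dm/dm_{w_0}=|1-1/(w_0w)|^2/(1-w_0^{-2})$, so Poisson's formula gives
\[
\int_\T\log\frac{dm}{dm_{w_0}}\,dm_{w_0}=\log(1-w_0^{-2}).
\]
The lemma follows from these two identities and \eqref{eq:h}.
\end{proof}

\section{Proofs}
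For a polynomial $P$ of degree at most $n$, the function $P^*(w)=w^{-n}P(\Psi(w))$ is holomorphic in $\Delta$ and continuous up to $\T$. Whether $z_0$ is finite or not,
\begin{equation}\label{eq:W}
W_{2,n}(\mu,z_0)^2=\min\left\{\int_\Gamma|P|^2d\mu:\deg P\le n,\ P^*(w_0)=1\right\}.
\end{equation}
If $\mu$ has infinite support, the minimizer is $Q_n=C^{-n}P_{n,\mu,z_0}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By Lemma \ref{lem:S}, we have to show that $W_{2,n}(\mu,z_0)^2\to S$.

\emph{Step 1: upper bound.} Fix $q(w)=\sum_{k=0}^dq_kw^{-k}$ with $q(w_0)=1$, and put $T_n=\sum_{k=0}^dq_kF_{n-k}$ for $n>d$. By Lemma \ref{lem:faber}, $T_n^*(w_0)\to q(w_0)=1$, and $T_n-U_nq\to0$ boundedly on $\Gamma$, hence in $L^2(\mu)$. We use $T_n/T_n^*(w_0)$ in \eqref{eq:W}. Applying Lemma \ref{lem:iso} to $f\,d\omega$ and \eqref{eq:two} to $\mu_s$, we get
\[
\limsup_{n\to\infty}W_{2,n}(\mu,z_0)^2\le\limsup_{n\to\infty}\int_\Gamma|U_nq|^2d\mu\le\int_\T|q|^2\,d(\sigma+2\widehat\mu_s).
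\]
By Lemma \ref{lem:circle}, the infimum of the right-hand side over $q$ is at most $S$. If $S=0$, this completes the proof.

\emph{Step 2: lower bound.} Let $S>0$, and let $D\in H^2$ be the outer function with $|D|^2=h$ on $\T$ and $D(w_0)=\sqrt S$. For $v\in\Delta$ define $g_v=D^{-1}\,dm_v/dm_{w_0}$ on $\T$. Then $\|g_v\|_\sigma$ is locally bounded in $v$, and Poisson's formula reads
\begin{equation}\label{eq:poisson}
\langle G,g_v\rangle_\sigma=\int_\T GD\,dm_v=G(v)D(v)\qquad\text{if }GD\in H^1.
\end{equation}
By the definition of the lift, $\langle Q_n,U_ng\rangle=\langle Q_n^*,g\rangle_\sigma$ for all $g\in L^2(\sigma)$. Therefore
\begin{equation}\label{eq:repr}
\langle Q_n,U_ng_v\rangle=Q_n^*(v)D(v).
\end{equation}
Put $G_0=\sqrt S/D$. On $\T$ we have $G_0=\sqrt S\,g_{w_0}$, so $\langle Q_n,U_nG_0\rangle=S$. By Lemma \ref{lem:iso}, $\|U_nG_0\|^2\to\|G_0\|_\sigma^2=S$. Expanding $\|Q_n-U_nG_0\|^2$ now yields
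\begin{equation}\label{eq:key}
W_{2,n}(\mu,z_0)^2=S+\|Q_n-U_nG_0\|^2+\int_\Gamma|Q_n|^2d\mu_s+o(1).
\end{equation}
In particular, $\liminf_n W_{2,n}(\mu,z_0)^2\ge S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We first solve \eqref{eq:nu}. By \eqref{eq:h}, $D=D_0\cdot\sqrt{R_f}\circ\Psi$, where $D_0\in H^2$ is outer with $|D_0|^2=V\ge1$. Since $1/D_0$ is bounded, $G_0\circ\Phi$ is admissible in \eqref{eq:nu}. Let $F$ be any admissible function for which the integral is finite, and put $G=F\circ\Psi$. That integral is $\|G\|_\sigma^2$. The function $GD$ is a product of two $H^2$ functions, so \eqref{eq:poisson} gives $\langle G,G_0\rangle_\sigma=S$, that is, $\|G\|_\sigma^2=S+\|G-G_0\|_\sigma^2$. Hence $\nu(\mu,z_0)=S$, and the unique minimizer is $F_\mu=G_0\circ\Phi$.

The first assertion is now the convergence $W_{2,n}(\mu,z_0)^2\to S$. Together with \eqref{eq:key} it gives $\|Q_n-U_nG_0\|\to0$, which is the second. For $v\in\Delta$, this limit, \eqref{eq:repr}, Lemma \ref{lem:iso} and \eqref{eq:poisson} show that
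\[
Q_n^*(v)D(v)=\langle U_nG_0,U_ng_v\rangle+o(1)\to\langle G_0,g_v\rangle_\sigma=G_0(v)D(v).
\]
By \eqref{eq:repr} and \eqref{eq:two}, we also have $|Q_n^*(v)D(v)|\le\sqrt2\,\|Q_n\|\,\|g_v\|_\sigma$, so the sequence is locally bounded. Vitali's theorem gives $Q_n^*\to G_0$ locally uniformly in $\Delta$, which is the third assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The identity $\nu(\mu,z_0)=S$ for $\mu=\omega$ shows that the first factor in \eqref{eq:S} is $\nu(\omega,z_0)$. If $\mu$ is a probability measure, Jensen's inequality bounds the second factor by $\int f\,d\omega\le1$. The value $1$ is attained only if $f=1$ a.e., and then $\mu_s=0$.
\end{proof}

\begin{remark}
The H\"older continuity of $\gamma'$ was used only in \eqref{eq:kernel}. If $\gamma'$ has modulus of continuity $\delta$, the bound there becomes a constant times $\delta(|t-s|)/|t-s|$. All three results therefore hold, with the same proofs, for Dini-smooth arcs, that is, whenever $\int_0^1\delta(t)\,dt/t<\infty$.
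\end{remark}

\end{document}
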